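# Independent random matching exists exactly when the accounts balance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Independent random matching of a continuum of agents has so far been constructed one model at a time. We determine all models for which it exists. On one fixed space of agents, a law of types and meetings can be realized, with independent agents and an exact law of large numbers, if and only if it satisfies a balance identity. In particular, every balanced solution of the continuous-time flow equations with finite flow is realized. Type spaces are arbitrary, search may be directed, partnerships may endure, and rates need not be bounded or continuous. We also show that the continuum is strictly richer than its finite approximations. A model with finitely many types and three rounds of matching exists in the continuum, although no finite population approximates it and no internal hyperfinite construction produces it.

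## 1. Introduction

Search theory, monetary theory and population genetics assume that a continuum of agents meet at random, that individual experiences are independent, and that aggregates are therefore deterministic. Which such models exist? The best previous results known to me are the following.

- Duffie and Sun [9, 10] constructed static matching, and discrete-time Markov matching with finitely many types.
- Podczeck and Puzzello [14] constructed static uniform matching for infinitely many types, without nonstandard analysis.
- Duffie, Qiao and Sun [7] added directed search and enduring partnerships to the discrete-time finite-type model. Biagini, Mazzon, Meyer-Brandis and Oberpriller [3] added aggregate shocks.
- Duffie, Qiao and Sun [8] constructed continuous-time matching in which types are Markov chains and their distribution solves an ordinary differential equation.

Each gives sufficient conditions for one class of models. This paper gives necessary and sufficient conditions.

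**Theorem 1** characterizes all realizable laws of types and meetings. There is no Markov assumption, and the meeting network may contain cycles, as it does with group meetings or referrals. **Theorem 2** characterizes all realizable laws of an individual's history. **Theorem 3** deduces that the flow equations written in applications are themselves sufficient for existence. **Theorem 4** shows that some models are not limits of finite populations, so the hyperfinite method of [7–9] cannot prove Theorem 1. **Theorem 5** treats other agent spaces, including extensions of the Lebesgue interval.

**Borrowed ideas.** Balance is the involution invariance of Aldous and Lyons [1], and Section 4 uses a marked version of the unimodular Galton–Watson tree. The use of $\omega_1$ coordinates and of sample spaces of full outer measure follows Podczeck [13] and Podczeck and Puzzello [14]. Theorem 4(a) is essentially due to Bowen [4] and Elek and Lippner [11]. Theorem 4(b) uses the refutation of the Aldous–Lyons conjecture [5, 6], on which nothing else here depends.

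## 2. Results

### 2.1 The existence theorem

Let $\Gamma$ be the group generated by $s_1,s_2,\dots$ subject only to $s_n^2=1$. Let $S$ be a Polish space of *records*. A record may contain an agent's entire path of types and the times of her meetings.

A *matching system* on a set $V$ is an action of $\Gamma$ on $V$ together with a map $\rho:V\to S$. Thus $s_nv$ is the partner of $v$ in the $n$th matching, and $s_nv=v$ means that $v$ is unmatched. The index $n$ need not be a time period.

The *view* of $v$ is $x(v)=(H,y)$, where $H$ is the stabilizer of $v$ and $y(\gamma)=\rho(\gamma v)$. It describes her whole network of direct and indirect contacts, without their names. The possible views form a closed set $X\subset\{0,1\}^\Gamma\times S^\Gamma$. The group acts on $X$ by
$$g(H,y)=(gHg^{-1},\,y(\cdot\,g)),$$
and $x(gv)=gx(v)$. A view $x=(H,y)$ is itself a matching system on $\Gamma/H$, in which $gH$ has view $gx$.

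A probability law $\mu$ on $X$ is **balanced** if it is invariant under every $s_n$. In words, the world as seen by my $n$th partner has the same law as the world as seen by me.

To allow prescribed initial types, fix a Borel map $a:S\to T$ into a standard Borel space of *characteristics*. Write $a(x)=a(y(1))$, and let $\mu_\theta$ be the conditional law of $x$ given $a(x)=\theta$.

A *Fubini extension* is a probability space $(I\times\Omega,\mathcal W,Q)$ that extends the product of two probability spaces and on which Fubini's theorem holds for all integrable functions [15].

**Theorem 1.** *There is a complete atomless probability space $(I,\mathcal I,\lambda)$, of cardinality $\mathfrak c=2^{\aleph_0}$, with the following property. Let $\mu$ be balanced, let $X_0$ be Borel with $\mu(X_0)=1$, and let $\alpha:I\to T$ be any measurable map with the law of $a(x)$ under $\mu$.*

*Then there are a probability space $(\Omega,\mathcal F,P)$, a Fubini extension $(I\times\Omega,\mathcal W,Q)$, a conull set $I_*\subset I$, and a matching system on $I$ for every $\omega$, such that:*

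**(a)** *The view $x(i,\omega)$ is $\mathcal W$-measurable. For every $\omega$, each $\gamma\in\Gamma$ acts by a measure-preserving automorphism $\gamma_\omega$ of $I$. The map $(i,\omega)\mapsto(\gamma_\omega i,\omega)$ preserves $Q$.*

**(b)** *The named views $e_i(\omega)=\big(x(i,\omega),(\gamma_\omega i)_{\gamma\in\Gamma}\big)$, $i\in I$, are mutually independent. For $i\in I_*$, the view $x(i,\cdot)$ has law $\mu_{\alpha(i)}$. Given this view, the other members of her network are independent draws from $\lambda$, each conditioned on having the required characteristic.*

**(c)** *For every $\omega$, the cross-sectional law of $x(\cdot,\omega)$ is $\mu$. For each $A\in\mathcal I$, almost surely,*
$$\lambda\{i\in A:x(i,\omega)\in B\}=\int_A\mu_{\alpha(i)}(B)\,d\lambda(i)\qquad\text{for all Borel }B.$$

**(d)** *For every $\omega$ and every $i\in I_*$, the view $x(i,\omega)$ lies in $X_0$ and has characteristic $\alpha(i)$.*

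*If $\alpha$ takes countably many values, each with positive probability, then $I_*=I$.*

*Conversely, in any matching system on a probability space with measurable views and measure-preserving matchings, the law of the view is balanced.*

We call a system satisfying (a)–(d) an *independent realization*. In (b), names are random elements for the product $\sigma$-algebra $\mathcal I_0$ of Section 3, whose completion is $\mathcal I$. Section 3.6 adds aggregate shocks.

### 2.2 Individual histories

A modeller usually specifies only one agent's experience. Let $M$ be a standard Borel space of *marks*, with a Borel involution $m\mapsto\bar m$. A mark describes a meeting from one side, and $\bar m$ describes it from the other. Each history $h\in S$ lists its meetings through Borel maps $m_k:S\to M\cup\{\varnothing\}$, $k\ge1$. For a law $\Lambda$ on $S$, put
$$J(B)=\int\sum_k\mathbf 1\{m_k(h)\in B\}\,\Lambda(dh),\qquad B\subset M.$$

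A *pairing* in a population with histories is an involution of the set of pairs (agent, one of her meetings) that joins different agents and opposite marks. Let $A_{kl}$ be the set of agents whose $k$th meeting is joined to someone's $l$th. The pairing is *measure-preserving* if these sets are measurable and each partner map $A_{kl}\to A_{lk}$ is a measure isomorphism.

**Theorem 2.** *Suppose $J$ is $\sigma$-finite. A population with history law $\Lambda$ and a measure-preserving pairing exists if and only if $J$ is invariant under $m\mapsto\bar m$.*

*In that case, for every measurable $\alpha:I\to T$ with the law of $a(h)$, there is an independent realization on $I$ with history law $\Lambda$. In every state its matchings form a measure-preserving pairing of all meetings of the agents in $I_*$, and the meeting graph has no cycles or repeated edges.*

The last property is a strong form of the anonymity studied in [2]: two agents who meet have no other direct or indirect connection. Here it holds together with independence and the exact law of large numbers.

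For example, let $\Lambda$ be the law of the agent-level Markov chain in [9, Section 3]. Mark a meeting by its period and the two types. If $p^n$ is the type distribution after mutation in period $n$, and $q_k$ are the no-match probabilities, then
$$J(n,k,l)=\frac{p^n_k(1-q_k)\,p^n_l(1-q_l)}{\sum_r p^n_r(1-q_r)}.$$
This is symmetric in $k$ and $l$, so the main theorem of [9] follows.

### 2.3 Continuous-time flow equations

Let $E$ be a standard Borel space of states. Let $E^\circ\subset E$ be a Borel set, possibly empty, of *attached* states. It carries a Borel involution $\xi\mapsto\bar\xi$, which gives the state of the current partner.

An *event* is a tuple $(t,\xi,\xi',b,c)$ in which an agent moves from $\xi$ to $\xi'$ at time $t>0$.

- The entry $b$ concerns her old partner. It is $\varnothing$ if $\xi\notin E^\circ$. Otherwise it is either "stay", or the state of that partner just after they separate.
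- The entry $c$ concerns a new meeting. It is $\varnothing$, or the pair $(\eta,\eta')$ of states, before and after, of the agent she meets.
- If $b=\text{stay}$, we require $\xi'\in E^\circ$ and $c=\varnothing$. If $b\ne\text{stay}$ and $\xi'\in E^\circ$, a partnership begins, and we require $c=(\eta,\bar{\xi'})$ for some $\eta$.

A *balanced flow* consists of probability measures $(p_t)_{t\ge0}$ on $E$ and a measure $\Phi$ on events, finite on bounded time intervals, satisfying three conditions.

**(F1) Conservation.** For all $u\ge0$ and Borel $B$,
$$p_u(B)=p_0(B)+\Phi\{t\le u,\ \xi'\in B\}-\Phi\{t\le u,\ \xi\in B\}.$$

**(F2) Rates exist.** The $(t,\xi)$-marginal of $\Phi$ is $q(t,\xi)\,p_t(d\xi)\,dt$ for a finite Borel function $q\ge0$.

**(F3) Reciprocity.** Each $p_t|_{E^\circ}$ is invariant under $\xi\mapsto\bar\xi$. The relevant marginals of $\Phi$ are invariant under these mirror maps:

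| Events | Mirror map |
|---|---|
| meetings ($c\neq\varnothing$) | $(t,\xi,\xi',\eta,\eta')\mapsto(t,\eta,\eta',\xi,\xi')$ |
| changes within a partnership ($b=\text{stay}$) | $(t,\xi,\xi')\mapsto(t,\bar\xi,\bar{\xi'})$ |
| separations ($b\in E$) | $(t,\xi,\xi',b)\mapsto(t,\bar\xi,b,\xi')$ |

**Theorem 3.** *Every balanced flow has an independent realization on $I$, with any measurable assignment $\alpha:I\to E$ of initial states of law $p_0$.*

*Almost every agent follows the nonexplosive Markov jump process with rate $q$ and event kernel $\Phi(\cdot\mid t,\xi)$. For every $\omega$, the cross-sectional state distribution is $p_t$ at all times $t$, and the cross-sectional flow of events is $\Phi$. Every meeting, change within a partnership and separation of an agent in $I_*$ is mirrored by her actual counterparty. The meeting graph has no cycles.*

Initial partners, if there are any, are drawn at random. By independence, each agent remains Markov in the filtration generated by all agents' event histories.

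When $\Phi$ is specified as a function of $p_t$, condition (F1) is the model's nonlinear Boltzmann-type equation. The theorem realizes every solution with locally finite flow, whether or not it is unique. The meeting flow may be singular with respect to $p_t\otimes p_t$, as in directed search over a continuum of submarkets. On-the-job search is included, because one event may be both a separation and a meeting.

### 2.4 Finite populations and other agent spaces

Call $\mu$ *finitely approximable* if it is a weak limit of laws of the view of a uniform agent in finite matching systems. Call it *acyclic* if, almost surely, the multigraph on $\Gamma/H$ with an edge of colour $n$ between $v$ and $s_nv\ne v$ is a tree.

**Theorem 4.** **(a)** *Every acyclic balanced law is finitely approximable. This includes the laws constructed in Theorems 2 and 3.*

**(b)** *There is a balanced law $\mu$ of three full matchings, with a finite record space, that has the following property. For every $\varepsilon>0$ there is a set $C$ of views, determined by a neighbourhood of finite radius, such that $\mu(C)\ge1-\varepsilon$, while in every finite population, with any records and any three matchings, at most a fraction $\varepsilon$ of agents have a view in $C$.*

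Thus a planner who earns the fraction of agents with a view in $C$ can earn $1-\varepsilon$ in the continuum and at most $\varepsilon$ in any finite economy. By transfer, the bound $\varepsilon$ also holds for internal records and matchings on a hyperfinite counting space.

A probability space is *saturated* if none of its restrictions to sets of positive measure has separable $L^1$.

**Theorem 5.** *Let $(I',\mathcal I',\lambda')$ be complete and atomless, have cardinality $\mathfrak c$, and contain a null set of cardinality $\mathfrak c$. The following are equivalent.*

1. *The space is saturated.*
2. *For every balanced $\mu$ and conull Borel $X_0$, there is a random matching system on $I'$ whose views are measurable on a Fubini extension and are i.i.d. with law $\mu$. In every state, all views lie in $X_0$ and their cross-sectional law is $\mu$.*

This applies to the Loeb space of [9] and to the completed saturated extensions of Lebesgue measure on $[0,1]$, such as that of [16]. In Theorem 5 the matchings preserve the measure of every set defined by views. We do not claim that they preserve all of $\mathcal I'$.

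## 3. Proof of Theorem 1

The converse follows from $x(gv)=gx(v)$.

For existence, we build a deterministic system for each countable ordinal $\beta$. It has the correct statistics for every test that reads only the first $\beta$ coordinates of agents' names. We then show that it can be modified on a null set to accommodate countably many prescribed networks. The first property gives the aggregates, and the second gives independence.

### 3.1 The agents and the target laws

Let
$$I=\{i\in[0,1]^{\omega_1}: i_\beta=0\text{ for all but countably many }\beta\}.$$
It has cardinality $\mathfrak c$. Write $i|\beta$ for the restriction to coordinates below $\beta$. Let $\mathcal I_0$ consist of the sets $\{i:i|\beta\in B\}$, where $\beta<\omega_1$ and $B\subset[0,1]^\beta$ is Borel. Give such a set the product Lebesgue measure of $B$. Restriction maps are onto, and countably many countable ordinals have a countable upper bound, so this defines a probability measure $\lambda$. Let $\mathcal I$ be the completion. The space is atomless, and points are null.

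There are $\beta_0<\omega_1$, a Borel map $\alpha_0$ on $[0,1]^{\beta_0}$, and a Borel null set $N$, such that $\alpha(i)=\alpha_0(i|\beta_0)$ whenever $i|\beta_0\notin N$. Let $\tau$ be the law of $\alpha$. Disintegrate Lebesgue measure on $[0,1]^{\beta_0}$ over $\alpha_0$, and keep the later coordinates independent and uniform. This gives $\lambda=\int\lambda_\theta\,\tau(d\theta)$ on $\mathcal I_0$.

Choose a conull Borel set $T_0$ such that, for $\theta\in T_0$:

- $\lambda_\theta$ is carried by $\{i:\ i|\beta_0\notin N,\ \alpha_0(i|\beta_0)=\theta\}$;
- $\mu_\theta$ is carried by $\{x:\ a(x)=\theta,\ \gamma x\in X_0\text{ for all }\gamma\}$.

Define recursively
$$T_{k+1}=\{\theta\in T_k:\ \mu_\theta\{x: a(\gamma x)\in T_k\text{ for all }\gamma\}=1\}.$$
These sets are conull by balance. Put
$$T_*=\bigcap_kT_k,\qquad I_*=\alpha^{-1}(T_*),\qquad X_*=\{x:\ \gamma x\in X_0,\ a(\gamma x)\in T_*\text{ for all }\gamma\}.$$
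Then $X_*$ is invariant, and $\mu_\theta(X_*)=1$ for $\theta\in T_*$. The set $T_*$ contains every atom of $\tau$, which proves the assertion about countably valued $\alpha$. Agents outside $I_*$ will always be unmatched and have one fixed record.

Let $Y=X\times I^\Gamma$, with the $\sigma$-algebra $\mathcal Y=\mathrm{Borel}(X)\otimes\mathcal I_0^{\otimes\Gamma}$ and the action $g(x,n)=(gx,n(\cdot\,g))$. Call $(x,n)$, with $x=(H,y)$, *admissible* if $x\in X_*$ and, for all $\gamma,\gamma'$,
$$n(\gamma)=n(\gamma')\iff\gamma H=\gamma'H,\qquad \alpha(n(\gamma))=a(\gamma x).$$

For $i\in I_*$, define a law $\nu_i$ on $Y$ by the following experiment. Draw $x$ from $\mu_{\alpha(i)}$. Give the coset $H$ the name $i$. Give each other coset $\gamma H$ an independent name with law $\lambda_{a(\gamma x)}$. For $i\notin I_*$, let $\nu_i$ be the point mass at her fixed named view.

Put $\nu=\int\nu_i\,d\lambda(i)$. Under $\nu$, the view has law $\mu$, and all cosets, including the root, receive conditionally independent names with laws $\lambda_{a(\gamma x)}$. This naming rule does not depend on the root. Since $\mu$ is balanced, $\nu$ is $\Gamma$-invariant.

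### 3.2 Reference systems

**Lemma 6.** *For each $\beta\in[\beta_0,\omega_1)$ there is a measure-preserving matching system on a conull set $I_\beta\subset I_*$, all of whose named views $e(i)$ are admissible. Its matchings leave the coordinates above $\beta$ unchanged. If $B\in\mathcal Y$ depends on names only through coordinates below $\beta$, then*
$$\lambda\{i\in I_\beta:e(i)\in B\}=\nu(B).\tag{1}$$

*Proof.* Restrict all names to coordinates at most $\beta$. This sends $\nu$ to an invariant law $\nu^\beta$ on the standard Borel $\Gamma$-space
$$Y_\beta=X\times([0,1]^{\beta+1})^\Gamma.$$
On an invariant conull Borel set we have $x\in X_*$, the names of $\gamma$ and $\gamma'$ coincide exactly when $\gamma H=\gamma'H$, and
$$n(\gamma)|\beta_0\notin N,\qquad \alpha_0(n(\gamma)|\beta_0)=a(\gamma x)\quad\text{for all }\gamma.$$
On this set the stabilizer of $(x,n)$ is exactly $H$.

Put $r(x,n)=n(1)|\beta$. It has Lebesgue law on $[0,1]^\beta$. The conditional laws of $\nu^\beta$ given $r$ are atomless, because coordinate $\beta$ of $n(1)$ is uniform and independent of $r$.

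Choose a Borel injection $\varphi:Y_\beta\to[0,1]$. Let $G_r$ be the conditional distribution function of $\varphi$ given $r$, and put $u=G_r(\varphi)$. Then $u$ is uniform and independent of $r$, and $\varphi=G_r^{-1}(u)$ almost surely. Hence $(r,u)$ carries $\nu^\beta$ to Lebesgue measure on $[0,1]^{\beta+1}$ and is injective on a conull Borel set.

Shrink this set to an invariant conull Borel set $Y'$ having the properties in the first paragraph. By the Lusin–Souslin theorem, $(r,u)$ is a Borel isomorphism of $Y'$ onto a conull Borel set $B_\beta$.

Let $I_\beta=\{i:i|(\beta+1)\in B_\beta\}$. Transport the action on $Y'$ to the first $\beta+1$ coordinates, and leave the others unchanged. This action preserves $\lambda$. If $i$ corresponds to $((H,y),n)$, give her the record $y(1)$.

Her view is then $x=(H,y)$, and $(\gamma i)|\beta=n(\gamma)|\beta$ for every $\gamma$. This gives both admissibility and (1). ∎

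### 3.3 Modification on a null set

Let $\Omega$ be the set of pairs consisting of an ordinal $\beta\in[\beta_0,\omega_1)$ and a matching system on $I$ such that:

- agents outside $I_*$ are unmatched and have the fixed record;
- every agent in $I_*$ has an admissible named view;
- the system agrees with the $\beta$th reference system on a conull subset of $I_\beta$ that is invariant under the reference action.

Write $\beta(\omega)$ for the ordinal. In every state, (d) holds. By completeness of $\mathcal I$, every $\gamma_\omega$ is a measure-preserving automorphism. Also, (1) holds with $\beta=\beta(\omega)$.

**Lemma 7.** *Let $K\subset I_*$ be countable. For $j\in K$, let $w_j$ be an admissible named view with root name $j$, and suppose that different $w_j$ share no names. For every $\beta\in[\beta_0,\omega_1)$ there is $\omega\in\Omega$ with $\beta(\omega)=\beta$ and $e_j(\omega)=w_j$ for all $j\in K$.*

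*Proof.* Let $C\subset I_*$ be the countable set of names that occur. On $C$, use the systems described by the $w_j$. Use the reference system on the invariant conull set
$$G=\{i\in I_\beta:\ i_{\beta+1}\ne0\text{ and the reference orbit of }i\text{ misses }C\}.$$
It remains to treat $D=I_*\setminus(G\cup C)$.

For each $\theta\in T_*$, the set $D$ contains exactly $\mathfrak c$ agents of characteristic $\theta$. To see this, choose the first $\beta_0$ coordinates outside $N$ with $\alpha_0=\theta$, set coordinate $\beta+1$ to zero, and vary coordinate $\beta+2$.

For each $\theta\in T_*$, choose a view in $X_*$ with characteristic $\theta$, and take $\mathfrak c$ copies of the countable system it describes. The disjoint union of all these systems has exactly $\mathfrak c$ agents of each characteristic in $T_*$, and no others. All its views lie in $X_*$. Transport it to $D$ by a bijection that preserves characteristics. ∎

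### 3.4 The sample measure

On $[\beta_0,\omega_1)$, let $\kappa$ give measure zero to countable sets and one to their complements. Consider
$$\Psi:\Omega\to[\beta_0,\omega_1)\times Y^I,\qquad \Psi(\omega)=\big(\beta(\omega),(e_i(\omega))_{i\in I}\big).$$
Give the target the product $\sigma$-algebra and the measure $\Pi=\kappa\otimes\bigotimes_i\nu_i$.

Every measurable $U$ with $\Pi(U)>0$ meets $\Psi(\Omega)$. Indeed, $U$ depends only on the ordinal and on the coordinates in some countable set $K$. For some $\beta$, its section has positive measure. Run the experiments defining $\nu_j$, $j\in K\cap I_*$, independently. The $\beta_0$th coordinates of all randomly drawn names are independent and uniform. So almost surely the outcomes are admissible and share no names. Some such outcome, together with the fixed values for $j\in K\setminus I_*$, lies in the section. Now apply Lemma 7.

It follows that $P(\Psi^{-1}U)=\Pi(U)$ is a well-defined probability measure on the $\sigma$-algebra $\mathcal F_0$ of such preimages. Let $\mathcal F$ be its completion. The $e_i$ are mutually independent with laws $\nu_i$, which proves (b).

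For each countable $\beta_1$, we have $\beta(\omega)\ge\beta_1$ almost surely. Apply (1) to sets $\{x\in B\}$, and to sets $\{x\in B,\ n(1)\in A\}$ with $A\in\mathcal I_0$. This proves (c), since every set in $\mathcal I$ differs from one in $\mathcal I_0$ by a null set.

### 3.5 The Fubini extension

For $U\in\mathcal Y\otimes\mathcal F_0$, put
$$W_U=\{(i,\omega):(e_i(\omega),\omega)\in U\}.$$
These sets form a $\sigma$-algebra, and all their sections are measurable. We claim that both iterated integrals of $\mathbf 1_{W_U}$ exist and equal $(\nu\otimes P)(U)$.

Take first $U=B\times F$. The set $B$ reads only countably many coordinates of names. By (1),
$$\lambda\{i:(i,\omega)\in W_U\}=\nu(B)\mathbf 1_F(\omega)\quad\text{for almost every }\omega.$$
The event $F$ depends only on the ordinal and countably many agents. For every other agent $i$,
$$P\{\omega:(i,\omega)\in W_U\}=\nu_i(B)P(F).$$
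Both expressions integrate to $\nu(B)P(F)$. Dynkin's lemma proves the claim for all $U$.

Define $Q(W_U)$ as the common iterated integral. It depends only on the set $W_U$, and it is countably additive by monotone convergence. The root name in $e_i$ is $i$, so taking $B=\{n(1)\in A\}$ shows that $Q$ extends $\lambda\otimes P$ on $\mathcal I_0\otimes\mathcal F_0$.

Let $\mathcal W$ be the completion. It contains $\mathcal I\otimes\mathcal F$. Almost all sections of a $Q$-null set are null, so the Fubini identity holds for sets in $\mathcal W$. It extends to integrable functions by monotone approximation.

Finally, $e_{\gamma_\omega i}(\omega)=\gamma e_i(\omega)$, and $\nu$ is invariant. Hence $(i,\omega)\mapsto(\gamma_\omega i,\omega)$ preserves $Q$. This proves (a) and Theorem 1. ∎

### 3.6 Aggregate shocks

**Corollary 8.** *Let $z$ have law $\zeta$ on a standard Borel space. Let $z\mapsto\mu^z$ be a measurable family of balanced laws, each with characteristic law $\tau$. There is a random matching system on $I$, measurable on a Fubini extension, whose views are conditionally independent given $z$. For almost every $(z,i)$ the conditional law of the view is $\mu^z_{\alpha(i)}$. In every state the matchings preserve $\lambda$ and the cross-sectional law is $\mu^z$.*

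*Proof.* Take $X_0=X$ and disintegrate $\zeta(dz)\mu^z(dx)$ over $(z,a(x))$, discarding a null set of $z$. The objects of Section 3.1, and in particular $\nu_i^z$, are then jointly measurable.

Let $\Omega$ be the disjoint union of the sample spaces for the various $z$. Replace $\Pi$ by $\zeta(dz)\,(\kappa\otimes\bigotimes_i\nu_i^z)$. A set of positive measure has a section of positive measure at some $(z,\beta)$, so Section 3.4 applies.

In Section 3.5 the two section measures become $\nu^z(B)\mathbf 1_F$ and $\mathbb E[\nu_i^z(B)\mathbf 1_F]$. Their integrals agree by the ordinary Fubini theorem. The rest is unchanged. ∎

## 4. Proof of Theorem 2

Given a measure-preserving pairing on a population with measure $\lambda'$,
$$J(B)=\sum_{k,l}\lambda'(A_{kl}\cap\{m_k\in B\})=\sum_{k,l}\lambda'(A_{lk}\cap\{m_l\in\bar B\})=J(\bar B).$$

Conversely, suppose $J$ is invariant. If $J=0$, apply Theorem 1 with nobody matched. Otherwise, disintegrate the measure of a history with one distinguished meeting over that meeting's mark:
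$$\Lambda(dh)\,\mathbf 1\{m_k(h)\ne\varnothing\}\,\#(dk)=\int J(dm)\,\Lambda_m(dh,dk).$$
Here $\#$ is counting measure. The $\Lambda_m$ are probability measures, and for $J$-almost every $m$ the measure $\Lambda_m$ is carried by $\{m_k(h)=m\}$.

**The tree.** Give the root a history with law $\Lambda$. For each of its meetings, with mark $m$, independently draw $(h',l)$ from $\Lambda_{\bar m}$. Attach a child with history $h'$, joining that meeting to the child's $l$th. Repeat at all the remaining meetings of each child, and so on. Give the vertices independent uniform labels $w\in[0,1]$.

Let $B_m$ be the law of the half-tree that starts with $(h,k)\sim\Lambda_m$ and grows through every meeting except the $k$th. Consider the $\sigma$-finite measure of the rooted tree with a distinguished edge at the root, obtained by summing over the root's edges. Cutting that edge identifies this measure with
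$$\int J(dm)\,B_m\otimes B_{\bar m}.\tag{2}$$
Since $J$ is invariant, (2) is unchanged by exchanging the halves, that is, by moving the root across the edge. The two ends of the edge also carry opposite marks almost everywhere.

**Coding by matchings.** Fix an enumeration of the rationals. Colour an edge $(k,l,r)$ if it joins meeting $k$ at its endpoint with the smaller label to meeting $l$ at its other endpoint, and $r$ is the first rational strictly between the labels.

This colouring is proper. At a vertex with label $w$, an edge of colour $(k,l,r)$ must use meeting $k$ if $w<r$, and meeting $l$ if $w>r$. Index the generators $s_n$ by the colours, and let each exchange the endpoints of the edges of its colour. Take $(h,w)$ as the record. Let $\mu$ be the law of the root's view.

Restricting (2) to edges of colour $n$ shows that $\mu$ is $s_n$-invariant on the set where $s_n$ moves the root. On the complement, $s_n$ fixes the view. Thus $\mu$ is balanced.

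Let $X_0$ be the Borel set of tree views in which the edges at every vertex correspond bijectively to its meetings, and the two ends of every edge carry opposite marks. The conditions at the root hold almost surely, so by balance they hold at all vertices. Thus $\mu(X_0)=1$.

Apply Theorem 1. Each partner map $A_{kl}\to A_{lk}$ is a bijection that agrees with a generator on each of countably many measurable pieces. It is therefore a measure isomorphism. ∎

## 5. Proof of Theorem 3

We first construct one agent's process. Results of this kind are known as superposition principles; see [12] for forward equations under local bounds on the rates. We prove the version needed here, which has no such bounds.

**Lemma 9.** *Let $A$ be a locally finite measure on $[0,\infty)$. Let $q,f\ge0$ be finite Borel functions with*
$$f(t)=A[0,t]-\int_0^tq(u)f(u)\,du\qquad(t\ge0).$$
*Put $G(s,t)=\exp(-\int_s^tq)$, with $e^{-\infty}=0$. Then*
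$$f(t)=\int_{[0,t]}G(s,t)\,A(ds).\tag{3}$$
*Moreover, for $A$-almost every $s$,*
$$\int_s^uq(t)G(s,t)\,dt=1-G(s,u)\qquad\text{for all }u\ge s.\tag{4}$$

*Proof.* Put $q_n=\min(q,n)$. Variation of constants gives
$$f(t)=\int_{[0,t]}e^{-\int_s^tq_n}\,\big[A(ds)-(q-q_n)(s)f(s)\,ds\big].$$
Since $qf$ is locally integrable, dominated convergence gives (3).

Integrate (3) against $q(t)\,dt$ over $[0,u]$, and use $\int_0^uqf=A[0,u]-f(u)$. The result is
$$\int_{[0,u]}\Big[1-G(s,u)-\int_s^uq(t)G(s,t)\,dt\Big]A(ds)=0.$$
For fixed $s$, the bracket is zero as long as $\int_s^uq<\infty$, and is a nonnegative constant afterwards. So it is nonnegative and nondecreasing in $u$. Letting $u$ run through the integers proves (4). ∎

**Step 1: symmetric rates.** At an attached state, the rate kernel $q(t,\xi)\Phi(\cdot\mid t,\xi)$ induces a kernel for stay events and a kernel for separations. By (F3) and uniqueness of disintegration, the kernels at $(t,\bar\xi)$ are the mirror images of those at $(t,\xi)$, outside a $p_t(d\xi)\,dt$-null set. The exceptional set is Borel and invariant under $\xi\mapsto\bar\xi$. Set $q=0$ there. The symmetry now holds everywhere.

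**Step 2: the marginals.** Let $\mathsf A$ be the measure of *arrivals* on $[0,\infty)\times E$. It is the sum of $\mathsf A_0=\delta_0\otimes p_0$ and the $(t,\xi')$-marginal of $\Phi$. Write
$$\mathsf A(ds,d\xi)=\sigma(d\xi)A_\xi(ds),$$
with $\sigma$ finite and each $A_\xi$ locally finite.

By (F1), $p_t\ll\sigma$. Choose a jointly measurable density $g(t,\xi)$, and put
$$f(t,\xi)=A_\xi[0,t]-\int_0^tq(u,\xi)g(u,\xi)\,du.$$
For $\sigma$-almost every $\xi$ this is finite and right-continuous in $t$. By (F1) and (F2), $f(t,\cdot)=g(t,\cdot)$ almost everywhere for each $t$. Hence, for $\sigma$-almost every $\xi$, we have $f\ge0$ at all times and $f=g$ at almost all times.

Lemma 9 therefore applies. With $G_\xi(s,t)=\exp(-\int_s^tq(u,\xi)\,du)$, it gives
$$p_t(B)=\int_{[0,t]\times B}G_\xi(s,t)\,\mathsf A(ds,d\xi).\tag{5}$$

**Step 3: the process.** After an arrival $(s,\xi)$, let the next event occur at $t>s$ with density $q(t,\xi)G_\xi(s,t)$. With the remaining probability there is no further event. Draw the event from $\Phi(\cdot\mid t,\xi)$. This defines a sub-Markov kernel $R$ from one arrival to the next.

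By (5) and (F2), the events that follow arrivals distributed as $\mathsf A$ have measure $\Phi$. Thus
$$\mathsf A=\mathsf A_0+\mathsf AR.$$
The chain started from $\mathsf A_0$ has mean arrival measure $\mathsf A'=\sum_{n\ge0}\mathsf A_0R^n\le\mathsf A$. The difference $\Delta=\mathsf A-\mathsf A'$ is finite on bounded time intervals and satisfies $\Delta=\Delta R$.

Fix $u$ and put $\psi(s,\xi)=(u-s)_+$. Since $R$ strictly increases time, $R\psi\le\psi$, with strict inequality where $s<u$. But $\int(\psi-R\psi)\,d\Delta=0$. As $u$ is arbitrary, $\Delta=0$.

The process therefore has mean event measure $\Phi$, and in particular it does not explode. By (4), its holding times have survival functions $G_\xi$, so it is the stated Markov process. By (5), its marginals are $p_t$. Let $\Lambda$ be the law of its initial state and event sequence.

**Step 4: the marks.** There are two kinds of meeting.

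- A meeting with $\xi'\notin E^\circ$ is momentary. Its mark is $(t,\xi,\xi',\eta,\eta')$.
- A whole partnership counts as one meeting. Its mark consists of an opening and a continuation. The opening is the tuple $(t,\xi,\xi',\eta,\eta')$ that starts it, or $(0,\xi')$ for an initial attached state $\xi'$. The continuation lists the subsequent stay events and the separation tuple, if there is one.

Define $m\mapsto\bar m$ by applying the mirror maps of (F3) to each entry.

For a meeting event, $\xi'\in E^\circ$ implies $\eta'=\bar{\xi'}\in E^\circ$. By symmetry the converse holds $\Phi$-almost everywhere. So the mean measure of momentary meetings and the mean measure of openings are each mirror-invariant. The mirror of an opening into $\xi'$ is an opening into $\bar{\xi'}$ at the same time.

By the Markov property of the arrival chain, the law of the continuation depends only on the opening time and the state $\xi'$. By Step 1, the continuation from $\bar{\xi'}$ has the mirror law. Hence $J$ is invariant. It is $\sigma$-finite, because marks that begin in a bounded time interval have finite mass.

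Apply Theorem 2, with the initial state as the characteristic. In every state the cross-sectional law of histories is $\Lambda$, which gives all the $p_t$ and $\Phi$ at once. Paired agents carry opposite marks, which is the required mirroring. ∎

## 6. Proof of Theorem 4

### Part (a)

Fix $r$ and a finite Borel partition of $S$. For $j\le r$, let $d_j(x)$ record two things for each word $\gamma$ of length at most $j$ in $s_1,\dots,s_r$: the cell containing $y(\gamma)$, and which of $s_1,\dots,s_r$ fix $\gamma H$. Then $d_j(x)$ determines $d_{j-1}(s_nx)$ for $n\le r$.

Draw independent views $x_1,\dots,x_N$ from $\mu$, and give agent $v$ the root record of $x_v$. For each $n\le r$, consider the agents for whom $s_n$ moves the root of $x_v$. Classify them by the pair $(d_r(x_v),d_r(s_nx_v))$. Match as many agents of class $(A,B)$ as possible with agents of class $(B,A)$. By balance and the strong law, only $o(N)$ agents are left over. Leave them unmatched.

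If $v$ is at distance greater than $r$ from all leftover agents, induction on $|\gamma|$ gives
$$d_{r-|\gamma|}(x_{\gamma v})=d_{r-|\gamma|}(\gamma x_v)\qquad(|\gamma|\le r).$$
So the actual view of $v$ has description $d_r(x_v)$. This holds for all but $o(N)$ agents.

Pass to a finite covering of the coloured multigraph, of constant degree and girth greater than $2r+1$. One exists because free groups are residually finite. The distribution of $d_r$ is unchanged. In the absence of short cycles, $d_r$ also determines which words of length at most $r$ in $s_1,\dots,s_r$ fix the root. Letting $N\to\infty$, refining the partition, and letting $r\to\infty$ proves (a). ∎

### Part (b)

We use the following theorem of Bowen, Chapman, Lubotzky and Vidick [5] and Bowen, Chapman and Vidick [6].

> For some free group $L$ of finite rank at least two, there is a conjugation-invariant law $\chi$ on subgroups of $L$ that is not a weak limit of laws of the stabilizer of a uniform point in finite $L$-sets.

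Work with $\Gamma_3=\langle s_1,s_2,s_3\rangle$. Its even words form a free subgroup of rank two and index two. That subgroup contains a copy of $L$ of finite index. Take $S=\Gamma_3/L$, so that the space of views is compact and zero-dimensional.

Let $\mathcal K$ be the set of finitely approximable laws. It is compact and consists of balanced laws. It is convex, because we may take disjoint unions of populations.

**Step 1: a balanced law outside $\mathcal K$.** Draw $H\sim\chi$. Let $\Gamma_3$ act on $\Gamma_3/H$, with records $\rho(\gamma H)=\gamma L$. Take the root $gH$, where $g$ is uniform in a transversal of $\Gamma_3/L$ that contains $1$. Let $\mu_0$ be the law of its view.

Write $s_ng=g'f$, with $g'$ in the transversal and $f\in L$. The system $\Gamma_3/H$ rooted at $g'fH$ is isomorphic to $\Gamma_3/H'$ rooted at $g'H'$, where $H'=fHf^{-1}$. Since $g\mapsto g'$ is a permutation and $\chi$ is invariant, $\mu_0$ is balanced. Each $s_n$ changes the parity of the record, so all three matchings are full.

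Suppose that finite systems $V_j$ approximate $\mu_0$. Let $W_j$ be the set of agents with record $L$. Its density tends to $1/|S|$. Each free generator of $L$ maps all but $o(|W_j|)$ of its points into $W_j$. Extend these partial injections to permutations of $W_j$. For each fixed word, the resulting action of $L$ agrees with the original action at all but $o(|W_j|)$ points. Its stabilizer laws therefore converge to $\chi$, a contradiction. So $\mu_0\notin\mathcal K$.

The balanced laws of three full matchings form a compact convex set. By the Krein–Milman theorem, it has an extreme point $\mu\notin\mathcal K$. This law is ergodic.

**Step 2: $\mu$ is singular to every $\nu\in\mathcal K$.** The absolutely continuous part of $\nu$ with respect to $\mu$ is invariant, so it is a constant multiple of $\mu$. If it is nonzero, there is an invariant Borel set $A$ with $\nu(A)>0$ and $\nu(\cdot\mid A)=\mu$.

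Choose a clopen set $D$ with $\nu(A\triangle D)<\delta$, and finite systems $V_j$ approximating $\nu$. Keep only the agents with a view in $D$, and leave an agent unmatched whenever her partner has been removed.

For a retained agent $v$, the action of words of length at most $r$ is unchanged if all the agents $\gamma v$, $|\gamma|\le r$, are retained. Asymptotically, the retained agents for whom this fails form a fraction of $V_j$ that is at most
$$\sum_{|\gamma|\le r}\nu(D\setminus\gamma^{-1}D)\le2\delta\,\#\{\gamma:|\gamma|\le r\}.$$
Letting $j\to\infty$, then $\delta\to0$, then $r\to\infty$, we obtain $\mu\in\mathcal K$. This is a contradiction.

**Step 3: one test for all finite populations.** Let $u$ range over the continuous functions from views to $[0,1]$. The minimax theorem and Step 2 give
$$\sup_u\min_{\nu\in\mathcal K}\int u\,d(\mu-\nu)=\min_{\nu\in\mathcal K}\sup_u\int u\,d(\mu-\nu)=1.$$
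Locally constant functions are uniformly dense. So some locally constant $u$ satisfies $\int u\,d(\mu-\nu)>1-\varepsilon/2$ for all $\nu\in\mathcal K$.

Put $C=\{u>1/2\}$. It is clopen, so it is determined by a neighbourhood of finite radius. Markov's inequality gives $\mu(C)\ge1-\varepsilon$ and $\nu(C)\le\varepsilon$ for every $\nu\in\mathcal K$. The law of every finite population lies in $\mathcal K$. ∎

## 7. Proof of Theorem 5

**2 implies 1.** Take no matches and fair $\pm1$ records $\rho$. By the exact law of large numbers [15], for each $A\in\mathcal I'$ we have $\int_A\rho(i,\omega)\,d\lambda'(i)=0$ almost surely.

Suppose a set $D$ of positive measure had separable $L^1$. Applying this identity to a countable dense family of subsets of $D$ would give, almost surely, $\rho(\cdot,\omega)=0$ almost everywhere on $D$. This is impossible.

**1 implies 2.** By Maharam's theorem, a saturated space carries independent uniform variables $U_\beta$, $\beta<\omega_1$. Each $A\in\mathcal I'$ is independent of $U_\beta$ for all but countably many $\beta$. This is because the conditional expectation of $\mathbf 1_A$ given the whole family depends on only countably many of its members.

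Use Section 3 with a constant characteristic, and fix one of the standard probability $\Gamma$-spaces $Y'$ from the proof of Lemma 6. It is a matching system whose views lie in $X_0$ and have law $\mu$. Let $f_\beta:I'\to Y'$ be a measure-preserving map that is a function of $U_\beta$.

Let $\Omega$ consist of the pairs of an ordinal $\beta<\omega_1$ and a matching system on $I'$ in which all views lie in $X_0$, and almost every agent $i$ has the same view as $f_\beta(i)$.

Suppose views that occur in $Y'$ are prescribed for a countable set $K$ of agents. Modify $f_\beta$ on $K$ to produce these views. Modify it also on a null set of cardinality $\mathfrak c$, disjoint from $K$, so that every fibre has cardinality $\mathfrak c$. Then $I'$ is in bijection with $Y'\times\mathfrak c$ over $Y'$, and the system on $Y'$ lifts to $I'$ with the same views. The views that occur in $Y'$ form a $\mu$-conull set, so this replaces Lemma 7.

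Now repeat Sections 3.4 and 3.5 with
$$e_i(\omega)=(i,x(i,\omega)),\qquad \nu_i=\delta_i\otimes\mu,\qquad \nu=\lambda'\otimes\mu.$$
The only other input needed is (1) for rectangles $A\times B$, outside a countable set of ordinals. It holds because $A$ is independent of $U_\beta$ for all but countably many $\beta$. ∎
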